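# The magnetic Neumann Laplacian at the lowest Landau level: second term, complete energy expansion and exact count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fournais and Kachmar found the leading term, of order $h^{1/2}$, of the energy of the bound states of the planar magnetic Neumann Laplacian below the lowest Landau level. We determine this energy up to $O(h^{1+\gamma})$ for every smooth field with positive infimum, in interior and exterior domains. In general the second term has order $h|\log h|$. For constant fields we prove a complete expansion, with a topological second term and an oscillating third term. We also determine the number of eigenvalues below the Landau level up to $O(1)$, and exactly outside flux windows of width $O(h^\infty)$.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded or exterior connected domain with compact, nonempty $C^\infty$ boundary. Let $A\in C^\infty(\overline\Omega;\mathbb R^2)$ and $B=\operatorname{curl}A$, and assume $b:=\inf_\Omega B>0$. Let $P_h=(-ih\nabla-A)^2$ with the magnetic Neumann condition, and put
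$$E(h,\lambda)=\operatorname{Tr}(P_h-\lambda h)_-=\sum_j[e_j(h)-\lambda h]_-,\qquad 0\le\lambda\le b .$$
Here $x_\pm=\max(\pm x,0)$.

Let $\nu$ be the inward normal, $(\tau,\nu)$ a direct frame, $s$ the arc length, and $\kappa$ the curvature, defined by $\tau'=\kappa\nu$. Each boundary component $\Gamma$ carries the flux
$$\Phi_\Gamma=\frac1{2\pi h}\int_\Gamma A\cdot\tau\,ds .$$

Let $\mathfrak h_\xi=-\partial_t^2+(t-\xi)^2$ on $\mathbb R_+$ with the Neumann condition. Denote its first two eigenvalues by $\mu(\xi)<\mu_2(\xi)$ and its positive normalized ground state by $\varphi_\xi$.

### Previous results

Fournais and Kachmar [FK, Theorem 1.1] proved
$$E(h,b)=c_0h^{1/2}+o(h^{1/2}),\qquad c_0=\frac1{2\pi}\int_{\partial\Omega}\int_{\mathbb R}[b-B\mu(\xi)]_+B^{1/2}\,d\xi\,ds. \tag{1}$$
Kachmar and Nasrallah [KN] extended this leading-order result to Robin conditions.

More is known away from the Landau levels. Frank [Fr] found the leading term of the counting function for $\lambda<b$. Ivrii [Iv] proved sharp counting remainders under non-degeneracy assumptions. For constant fields, Fahs, Le Treust, Raymond and Vũ Ngọc [FLRV] described the spectrum modulo $O(h^2)$, including the curvature correction, in windows that avoid the Landau levels. Bulk and boundary terms for smooth functions of the Dirichlet operator were obtained in [CFFH].

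At the Landau level, Fournais, Frank, Goffeng, Kachmar and Sundqvist [FFGKS, Theorem 1.1] proved the following. If $\Omega$ is bounded with boundary components $\Gamma_0,\dots,\Gamma_d$, then the number $\mathcal N(h)$ of negative eigenvalues of $P_h-hB$ satisfies
$$\mathcal N(h)\ge\sum_{j=0}^d\lceil\Phi_{\Gamma_j}\rceil-d. \tag{2}$$
For constant fields they proved equality on the disc and $\mathcal N(h)\sim b|\Omega|/(2\pi h)$ in general. They left two-term asymptotics at the Landau level open for other domains. The later counts in [FK2, NA, Ba] concern separable geometries. To my knowledge, the remainder in (1) has not been improved.

### New results

Put
$$\alpha_1(\xi)=-\tfrac13\varphi_\xi(0)^2\big(1-(\mu-\xi^2)^2\big),\qquad \alpha_2(\xi)=\xi\mu+\tfrac16\varphi_\xi(0)^2\big(1+(2\mu+\xi^2)(\mu-\xi^2)\big),$$
and define on $\partial\Omega\times\mathbb R$
$$m_1=\kappa B^{1/2}\alpha_1(\xi)+B^{-1/2}(\partial_\nu B)\,\alpha_2(\xi). \tag{3}$$

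**Theorem 1.** There is $\gamma>0$ such that, as $h\to0$, uniformly for $0\le\lambda\le b$,
$$E(h,\lambda)=\frac{h^{1/2}}{2\pi}\int_{\partial\Omega}\int_{-1}^{|\log h|}\big[\lambda-B\mu(\xi)-h^{1/2}m_1\big]_+B^{1/2}\,d\xi\,ds+O(h^{1+\gamma}).$$

No assumption is made on the set $\{B=b\}$ or on the critical points of $B$.

**Corollary 2.** One always has
$$E(h,b)=c_0h^{1/2}-\frac{h|\log h|}{8\pi}\int_{\partial\Omega\cap\{B=b\}}\partial_\nu B\,ds+o(h|\log h|).$$
If $\int_{\partial\Omega}|\partial_\nu B|\,|\log(B-b)|\,ds<\infty$, with the convention $0\cdot\infty=0$, then
$$E(h,b)=c_0h^{1/2}-\frac h{2\pi}\iint_{\{B\mu(\xi)<b\}}m_1B^{1/2}\,d\xi\,ds+o(h).$$

Thus the remainder in (1) is $O(h|\log h|)$, and this is optimal. For $B=2-|x|^2$ on the unit disc, the second term is $-\frac12h|\log h|$.

**Theorem 3.** Suppose $B=b$ near $\partial\Omega$. There are polynomials $Q_{\Gamma,j}$ of degree at most $j+1$, depending only on the oriented curve $\Gamma$, such that for every $J\ge 0$
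$$E(h,b)=\frac{C_0b^{3/2}|\partial\Omega|}{2\pi}h^{1/2}+\frac{C_1bh}{2\pi}\int_{\partial\Omega}\kappa\,ds+bh\sum_{j=1}^J\Big(\frac hb\Big)^{j/2}\sum_\Gamma Q_{\Gamma,j}(\{\Phi_\Gamma\})+O(h^{(J+3)/2}).$$
Here $\{\cdot\}$ is the fractional part, $C_0=\int_0^\infty(1-\mu)\,d\xi$ and $C_1=-\int_0^\infty\alpha_1\,d\xi$. With a universal constant $C_2$,
$$Q_{\Gamma,1}(\theta)=C_2\int_\Gamma\kappa^2ds-\frac{2\sqrt\pi}{|\Gamma|}\Big(\theta^2-\theta+\frac16\Big).$$

The second term is topological: $\frac1{2\pi}\int\kappa\,ds=1-d$ for a bounded domain with $d$ holes.

**Theorem 4.** Let $\Omega$ be bounded. For every $N\ge1$ and all sufficiently small $h$,
$$\mathcal N(h)\le\sum_{j=0}^d\lceil\Phi_{\Gamma_j}+h^N\rceil-d .$$
Hence (2) is an equality unless some flux lies in an interval $(k-h^N,k]$ with $k\in\mathbb Z$.

For a constant field on any smooth bounded domain, Theorems 3 and 4 and (2) give
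$$\#\{j:e_j<bh\}=\frac{b|\Omega|}{2\pi h}+O(1),\qquad \sum_{e_j<bh}e_j=\frac{b^2|\Omega|}{2\pi}-c_0h^{1/2}+O(h).$$
This settles the question of [FFGKS] at the lowest Landau level.

We assume more smoothness than [FK], where $A\in C^2$, and we do not optimize $\gamma$.

**Method.** The formal reduction to the boundary is adiabatic perturbation theory [PST]. Related reductions appear in [BHR, FLRV]. The curvature part of $m_1$ appears in [FLRV], and its value at the minimum of $\mu$ in [Ra]. At the threshold there is no spectral gap, and eigenfunctions need not concentrate at the boundary. The main new step, Proposition 9, shows that an eigenfunction minus its edge component has negligible *boundary trace*. This remainder therefore carries essentially no negative energy, however large its norm.

## 2. Preliminaries

Put $\varepsilon=h^{1/2}$, $\Pi=-i\varepsilon\nabla-A/\varepsilon$ and $H=\Pi^2=h^{-1}P_h$. Inner products are antilinear in the first argument, and $\|\cdot\|_1$ is the trace norm.

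By the variational principle, $T\mapsto\operatorname{Tr}T_-$ is subadditive and 1-Lipschitz in trace norm. It dominates the sum of the negative parts of the diagonal entries in any orthonormal basis. Moreover,
$$\operatorname{Tr}(V^*TV)_-\le\operatorname{Tr}V^*T_-V\le\|V\|^2\operatorname{Tr}T_- . \tag{4}$$

### 2.1. A rough count

Let $\mathsf a=\Pi_1+i\Pi_2$. Integration by parts gives, as in [FFGKS, Proposition 3.1],
$$\|\Pi\psi\|^2=\|\mathsf a\psi\|^2+\int_\Omega B|\psi|^2+\varepsilon\int_{\partial\Omega}\bar\psi\,(\tau\cdot\Pi)\psi\,ds. \tag{5}$$
By density this holds on the form domain, with the last term an $H^{1/2}$–$H^{-1/2}$ pairing.

**Lemma 5.** For $0<\varepsilon,\eta\le1$, the spectral subspace of $H$ for $(-\infty,b-\eta)$ has dimension at most $C\varepsilon^{-4}\eta^{-1/2}$.

*Proof.* Take fixed smooth cutoffs with $\zeta_1^2+\zeta_2^2=1$, where $\zeta_1$ has bounded support and equals 1 near $\partial\Omega$. Take $\zeta_3,\zeta_4\in C_c^\infty(\Omega)$ with $\zeta_3=1$ on the supports of $\nabla\zeta_1,\nabla\zeta_2$, and $\zeta_4=1$ on $\operatorname{supp}\zeta_3$. Put $v=\zeta_2\psi$. The IMS formula and (5) give
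$$\|\Pi\psi\|^2-(b-\eta)\|\psi\|^2\ge\Big[\tfrac{\varepsilon^2}2\|\nabla(\zeta_1\psi)\|^2-C\varepsilon^{-2}\|\zeta_1\psi\|^2\Big]+\Big[\|\mathsf av\|^2+\eta\|v\|^2-C\|\zeta_3v\|^2\Big].$$
By Weyl's bound for the Neumann Laplacian on a bounded smooth domain, the first bracket is nonnegative under $O(\varepsilon^{-4})$ linear conditions on $\psi$.

Ellipticity of $\bar\partial$ gives $\|\zeta_4v\|_{H^1}\le C\varepsilon^{-2}(\|\mathsf av\|+\|v\|)$. Also
$$\bar\partial(\zeta_3v)=\tfrac i{2\varepsilon}\zeta_3\mathsf av+\varepsilon^{-2}g\,\zeta_4v,$$
with $g$ bounded in $C^1$. Expand $\zeta_3v$ in a Fourier series on a large square. If the coefficients with $|k|\le\Lambda$ vanish, then
$$\|\zeta_3v\|\le C(\Lambda\varepsilon)^{-1}\|\mathsf av\|+C\Lambda^{-2}\varepsilon^{-4}(\|\mathsf av\|+\|v\|).$$
For $\Lambda=C'\varepsilon^{-2}\eta^{-1/4}$ with $C'$ large, these $O(\Lambda^2)$ conditions make the second bracket nonnegative. ∎

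Integrating in $\eta$ shows that, for $\lambda\le b$, the eigenvalues in $[\lambda-\eta,\lambda)$ contribute at most $C\varepsilon^{-4}\eta^{1/2}$ to $\operatorname{Tr}(H-\lambda)_-$.

### 2.2. The half-line operator

We use the following facts ([FH, §3.2], [Fr, Lemma 2.1]). The function $\mu$ is analytic, and $1-\mu(\xi)$ has the sign of $\xi$. Its only critical point is a nondegenerate minimum at some $\xi_0>0$. Finally, $\inf\mu_2>1$. In particular $\inf_{\xi\ge-5}(\mu_2-\mu)>0$.

Let $\sigma$ range over a circle $\mathbb T=\mathbb R/\ell\mathbb Z$. Unless stated otherwise, $\xi\ge-5$. We use three classes of smooth functions.

- $S$ consists of the $f(\sigma,\xi)$ each of whose derivatives is polynomially bounded in $\xi$.
- $\mathcal S$ consists of the $f(\sigma,\xi,t)$, $t\ge0$, such that each derivative, multiplied by any power of $t$, is bounded by a polynomial in $|\xi|$.
- $\mathcal G\subset\mathcal S$ consists of the $f$ each of whose derivatives is bounded by $C(1+t+|\xi|)^Ce^{-(t-\xi)^2/2}$ for some $C$.

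We write $f|_0$ for the value at $t=0$.

**Lemma 6.** We have $\mu\in S$ and $\varphi_\xi\in\mathcal G$. Let $z\in S$ be real and bounded, $f\in\mathcal S$, and $g_0,g_1\in S$.

(a) If $\inf(\mu_2-z)>0$, there is a unique $(w,c)\in\mathcal S\times S$ with
$$(\mathfrak h_\xi-z)w=f+c\varphi_\xi,\qquad\partial_tw|_0=g_1,\qquad\langle\varphi_\xi,w\rangle=g_0 .$$
If $f\in\mathcal G$ and $g_1=0$, then $w\in\mathcal G$.

(b) On any $\xi$-interval where $\inf(\mu-z)>0$, there is a unique $w\in\mathcal S$ with $(\mathfrak h_\xi-z)w=f$ and $\partial_tw|_0=g_1$.

*Proof.* Subtracting $g_1te^{-t}$ reduces to $g_1=0$. The spectral theorem gives existence, uniqueness and polynomial $L^2$ bounds. Perturbation theory gives smoothness in the parameters. For the weighted bounds use Agmon's identity
$$\|(e^\Theta w)'\|^2+\int\big((t-\xi)^2-\Theta'^2-z\big)e^{2\Theta}|w|^2dt=\operatorname{Re}\langle e^\Theta w,e^\Theta(\mathfrak h_\xi-z)w\rangle .$$
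Take $\Theta=K\log\langle t-\xi\rangle$ for $\mathcal S$, and $\Theta=\frac12(t-\xi)^2-K\log\langle t-\xi\rangle$ with $K$ large for $\mathcal G$. (First truncate $\Theta$ from above, then remove the truncation.) In both cases $(t-\xi)^2-\Theta'^2-z\ge1$ for $|t-\xi|\ge C_K$. Hence
$$\|e^\Theta w\|_{H^1}\le C\big(\|e^\Theta(\mathfrak h_\xi-z)w\|+\|w\|\big).$$
The equation controls higher $t$-derivatives. Differentiating in $(\sigma,\xi)$ gives problems of the same form whose data involve lower derivatives, so induction applies. The argument is applied first to $\varphi_\xi$, with $z=\mu$. There $\mu^{(k)}$ plays the role of $c$ at the $k$-th step. ∎

Let $v_0=e^{-(t-\xi)^2/2}$. The energy of $\varphi_\xi$ is bounded, so $\varphi_\xi$ is uniformly bounded and has half its mass in $|t-\xi|\le C$. Hence $\langle v_0,\varphi_\xi\rangle\ge c>0$. Green's formula gives
$$(1-\mu)\langle v_0,\varphi_\xi\rangle=\xi e^{-\xi^2/2}\varphi_\xi(0).$$
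Together with the Rayleigh quotient of $v_0$, this yields
$$1-\mu\in e^{-\xi^2}S,\qquad 1-\mu\ge\pi^{-1/2}\xi e^{-\xi^2}\ \ (\xi\ge0),\qquad\varphi_\xi(0)\ge ce^{-\xi^2/2}. \tag{6}$$

Put $V=(t-\xi)^2-\mu$ and $I_k=\int(t-\xi)^k\varphi_\xi^2\,dt$. Integrate $(\varphi_\xi^2)'''=4V(\varphi_\xi^2)'+2V'\varphi_\xi^2$ against $1$, $t-\xi$ and $(t-\xi)^2$. This gives
$$I_1=\tfrac12(\mu-\xi^2)\varphi_\xi(0)^2,\qquad I_2=\tfrac12(\mu-\xi I_1),\qquad I_3=\tfrac16\varphi_\xi(0)^2+\tfrac13(2\mu+\xi^2)I_1 .$$
Since $\int t\varphi_\xi'^2=\frac12\varphi_\xi(0)^2-\int tV\varphi_\xi^2$, it follows that
$$\alpha_1=2\int t\big((t-\xi)^2\varphi_\xi^2-\varphi_\xi'^2\big)dt,\qquad\alpha_2=\int t^2(t-\xi)\varphi_\xi^2\,dt. \tag{7}$$
Note that $\alpha_1(0)=0$, and that $\alpha_1$ and $\alpha_2-\xi$ belong to $e^{-\xi^2}S$. Finally $\mu'=-2I_1$, so
$$\mu'(0)=-2/\sqrt\pi,\qquad|\mu'(\xi)|\ge c|\xi-\xi_0|e^{-\xi^2}. \tag{8}$$

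### 2.3. Weyl calculus on the circle

Let $\omega=2\pi/\ell$ and $D=\varepsilon(-i\partial_\sigma+\omega\Phi)$, where $\Phi\in\mathbb R$. The eigenfunctions of $D$ are $\mathbf e_k=\ell^{-1/2}e^{ik\omega\sigma}$, with eigenvalues $\xi^k=\varepsilon\omega(k+\Phi)$. (In $\xi^k$ and $\xi^j$ the superscript is an index.) For $a=\sum_n\hat a(n,\xi)e^{in\omega\sigma}$ define
$$\operatorname{Op}(a)_{jk}=\hat a\big(j-k,\tfrac12(\xi^j+\xi^k)\big).$$
Symbols may take values in the bounded operators between two Hilbert spaces. All estimates below are uniform in $\Phi$.

Each Fourier mode quantizes to a weighted shift, so $\|\operatorname{Op}(a)\|\le C\|a\|_{C^2}$. The product of the modes $n$ of $a$ and $n'$ of $c$ has symbol
$$\hat a(n,\xi+\varepsilon\omega n'/2)\,\hat c(n',\xi-\varepsilon\omega n/2)\,e^{i(n+n')\omega\sigma}.$$
Taylor's formula therefore gives the Moyal expansion
$$a\#c=ac+\tfrac\varepsilon{2i}\{a,c\}+\cdots,\qquad\{a,c\}=\partial_\xi a\,\partial_\sigma c-\partial_\sigma a\,\partial_\xi c .$$
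After $N$ terms, the remainder has norm $O(\varepsilon^N)$ times finitely many sup norms of derivatives. If the symbols are scalar and one is supported in a $\xi$-interval of length $L\ge1$, the same bound holds in trace norm with an extra factor $CL/\varepsilon$. For scalar symbols, the first-order term of $e\#a\#e$ vanishes.

We also use two elementary formulas. If $\sum_i\eta_i^2=1$ with $\eta_i$ real, then
$$\Big(T-\sum_i\eta_i(D)T\eta_i(D)\Big)_{jk}=\tfrac12T_{jk}\sum_i\big(\eta_i(\xi^j)-\eta_i(\xi^k)\big)^2. \tag{9}$$
For continuous integrable $f$ with $f'$ of bounded variation, the trapezoidal rule gives
$$\varepsilon\omega\sum_kf(\xi^k)=\int f\,d\xi+O(\varepsilon^2\operatorname{Var}f'). \tag{10}$$

For a formal series $a=\sum\varepsilon^ja_j$ we write $a^{[N]}=\sum_{j<N}\varepsilon^ja_j$. On formal series, $\#$ is associative and local, and $(a\#c)^*=c^*\#a^*$. The mean over $\sigma$ is denoted by $\operatorname{av}$.

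## 3. Formal reduction to the boundary

Near a component $\Gamma$, write $x=x(s)+r\nu(s)$ and $\beta(s)=B(x(s))^{1/2}$. Introduce coordinates $(\sigma,t)$ by
$$d\sigma=-\beta\,ds,\qquad\varepsilon t=\beta\,(r-\kappa r^2/2).$$
Then $\sigma\in\mathbb T$ with $\ell=\int_\Gamma\beta\,ds$, and $dx=\varepsilon\beta^{-2}d\sigma\,dt$. We identify $\psi$ with $\varepsilon^{1/2}\beta^{-1}\psi\in L^2(d\sigma\,dt)$ and take $\Phi=\Phi_\Gamma$. After a gauge transformation in the collar,
$$A=-h\omega\Phi\,d\sigma-\mathcal B\,ds,\qquad\mathcal B=\int_0^r(1-\kappa r')B\,dr'.$$
In the collar, $H=\Pi_\tau^*\Pi_\tau+\Pi_\nu^*\Pi_\nu$ with the boundary condition $\partial_t\psi|_0=0$, where
$$\Pi_\nu=-i\beta(1-\kappa r)\partial_t,\qquad\Pi_\tau=\frac1{\beta(1-\kappa r)}\Big(-\beta D-i\varepsilon(\partial_st)\partial_t+\varepsilon^{-1}\mathcal B\Big)\beta .$$

Expanding in $\varepsilon$ gives the formal Weyl symbol $p=\sum\varepsilon^jp_j$ of $H$. Each $p_j$ is a differential operator in $t$ whose coefficients are polynomial in $(t,\xi)$ and smooth in $\sigma$. We have
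$$\varepsilon^{-1}\mathcal B=\beta t+\varepsilon\frac{\partial_\nu B}{2\beta^2}t^2+\cdots,\qquad1-\kappa r=1-\varepsilon\kappa t/\beta+\cdots .$$
Hence
$$p_0=\beta^2\mathfrak h_\xi,\qquad p_1=2\kappa\beta\big(t(t-\xi)^2+\partial_tt\partial_t\big)+\beta^{-1}(\partial_\nu B)t^2(t-\xi)+iR, \tag{11}$$
where $R$ has real coefficients.

The coefficient of $\partial_t$ in $\Pi_\tau$ vanishes at $t=0$. Integration by parts in $t$ thus gives, for $f,g\in\mathcal S[[\varepsilon]]$,
$$f^*\#(p\#g)-(p\#f)^*\#g=(f|_0)^*\#\beta^2\#\partial_tg|_0-(\partial_tf|_0)^*\#\beta^2\#g|_0 . \tag{12}$$
On the left, $f$ is viewed as a map $\mathbb C\to L^2(\mathbb R_+)$. The operator $H$ satisfies the corresponding Green formula.

Call $(u,m)\in\mathcal G[[\varepsilon]]\times S[[\varepsilon]]$ *admissible* if $u_0=e^{i\theta}\varphi_\xi$ for some real $\theta\in S$, and
$$p\#u=u\#m,\qquad u^*\#u=1,\qquad\partial_tu|_0=0 .$$
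Then $m=u^*\#(p\#u)$, which is real by (12).

**Lemma 7.** There is an admissible pair with $u_0=\varphi_\xi$, $m_0=\beta^2\mu$, and $m_1$ given by (3).

*Proof.* At order $j\ge1$ the equations read
$$(p_0-m_0)u_j=m_ju_0+f_j,\qquad2\operatorname{Re}\langle u_0,u_j\rangle=g_j .$$
Here $f_j\in\mathcal G$ and $g_j\in S$ are determined by earlier terms, and $g_j$ is real because $u^*\#u$ is always real. Lemma 6(a) solves these equations with $\langle u_0,u_j\rangle=g_j/2$.

Pair the first-order equation with $u_0$ and take real parts. The Poisson bracket terms are imaginary, so $m_1=\operatorname{Re}\langle u_0,p_1u_0\rangle$. By (7) and (11), this is (3). ∎

Fix a smooth $\vartheta:\mathbb R\to[0,1]$ equal to 0 on $(-\infty,-2]$ and to 1 on $[-1,\infty)$. Put $z_\infty(\xi)=1-\cos(\frac\pi2\vartheta(\xi))$.

**Lemma 8.** Let $(u,m)$ be admissible and $0\le\lambda'\le b$. There is $w\in\mathcal S[[\varepsilon]]$, defined for all $\xi\in\mathbb R$ and with bounds uniform in $\lambda'$, such that
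$$(p-\lambda')\#w=-u\#z_\infty\#(u|_0)^*,\qquad\partial_tw|_0=-\beta^{-2}.$$

*Proof.* On $\xi\le-1/4$ we have $\mu-\lambda'/\beta^2\ge c>0$. So Lemma 6(b) gives a solution $w^-$ there, order by order.

On $\xi>-1$ we have $z_\infty=1$. There Lemma 6(a) gives, order by order, series $w^+$ and $c$ with
$$(p-\lambda')\#w^+=u\#c,\qquad u^*\#w^+=0,\qquad\partial_tw^+|_0=-\beta^{-2}.$$
Formula (12) with $f=u$ and $g=w^+$ shows that $c=-(u|_0)^*$.

Take $\zeta(\xi)$ equal to 1 for $\xi\le-2/3$ and to 0 for $\xi\ge-1/3$. Then $w=w^-\#\zeta+w^+\#(1-\zeta)$ is a solution. ∎

## 4. Reduction of the trace

Fix an admissible pair, an integer $N\ge2$ and $0<\delta<1/2$. Put $L=\varepsilon^{-\delta}$ and
$$\vartheta_L(\xi)=\tfrac\pi2\vartheta(\xi)\vartheta(-\xi/L),\qquad\chi=\sin\vartheta_L,\qquad X=\chi(D),\qquad Y=\cos\vartheta_L(D),\qquad Z=1-Y .$$
Thus $\chi=1$ on $[-1,L]$, and $X$ and $Z$ are supported in frequencies $[-2,2L]$. Let $\tilde\chi$ equal 1 on $[-3,3L]$, be supported in $[-4,4L]$, and have uniformly bounded derivatives. Define
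$$M=\operatorname{Op}\big(\tilde\chi\,(m^{[N]}-\lambda)\big),\qquad\mathcal E=M-XMX-YMY .$$
If there are several boundary components, we take direct sums.

**Proposition 9.** There is $K=K(N)$, independent of $\delta$, such that uniformly for $0\le\lambda\le b$
$$\big|\operatorname{Tr}(H-\lambda)_--\operatorname{Tr}(XMX)_-\big|\le CL^K\big(\|\mathcal E\|_1+\varepsilon^{N/2-4}\big).$$

*Proof.* Write $\mathcal O$ for any quantity of norm $O(\varepsilon^NL^K)$, where $K$ depends only on $N$ and may increase from line to line. Quantities of size $O(L^{-\infty})$ are $\mathcal O$.

*Step 1: the intertwiner.* Let $\varsigma(\varepsilon t)$ be a cutoff to a fixed collar, equal to 1 near the boundary. Put
$$U=\varsigma(\varepsilon t)\operatorname{Op}(\tilde\chi u^{[N]}),\qquad G=\operatorname{Op}(\tilde\chi u^{[N]}|_0),\qquad P=1_{[-2,2L]}(D).$$
Then $U$ maps $L^2(\mathbb T)$ into the domain of $H$, $(Uf)|_0=Gf$, and $U,G,M$ have norm $O(L^K)$.

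The Taylor remainders of the coefficients of $H$ are $O(\varepsilon^N\langle t\rangle^{N+2})$. The symbols $u_j$ decay faster than any power of $t$, with polynomial losses in $\xi$. So these remainders and the collar cutoff contribute $\mathcal O$. Admissibility and §2.3 now give
$$\big((H-\lambda)U-UM\big)P=\mathcal O,\qquad(U^*U-1)P=\mathcal O. \tag{13}$$
Apply (4) with $V=UX$, which has rank $O(L/\varepsilon)$. This yields
$$\operatorname{Tr}(H-\lambda)_-\ge\operatorname{Tr}(XMX)_--C\varepsilon^{N-1}L^K .$$

*Step 2: boundary traces.* Let $H\psi=\lambda'\psi$ with $\|\psi\|=1$ and $\lambda'<b$. Put $f=U^*\psi$. We claim that
$$\psi|_0=GZf+\mathcal O. \tag{14}$$

Use the variables $(\sigma/\varepsilon,t)$, and remove $\Phi$ locally by a gauge transformation. On $t<2$, the operator $H$ is then uniformly elliptic with uniformly smooth coefficients. Summing local Neumann regularity estimates gives
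$$\|D^k\psi|_0\|\le C_k\quad\text{for all }k. \tag{15}$$
Take $\chi_*\in C_c^\infty((-2,2))$ equal to 1 on $[-1,1]$, and put $Z_1=\chi_*(D/L)$. By (15), $(1-Z_1)\psi|_0=\mathcal O$. Since $u_j|_0\in e^{-\xi^2/2}S$, we also have $(1-Z_1)G=\mathcal O$.

Let $W=\varsigma(\varepsilon t)\operatorname{Op}(\chi_*(\xi/2L)w^{[N]})$, with $w$ from Lemma 8. The symbol of $Z$ equals $z_\infty$ for $\xi\le L$, and $u|_0$ is negligible for $\xi\ge L$. Hence, with $H$ acting as a differential expression,
$$(H-\lambda')WZ_1=-UZG^*Z_1+\mathcal O,\qquad-\beta^2(\partial_tW)|_0Z_1=Z_1+\mathcal O .$$
Green's formula for $WZ_1g$ and $\psi$, with $g\in L^2(\mathbb T)$ arbitrary, gives $Z_1\psi|_0=Z_1GZf+\mathcal O$. This proves (14).

*Step 3: the energy of the remainder.* Put $\psi'=\psi-UZf$. By (14) and (15), $\psi'|_0=\mathcal O$ and $\|D\psi'|_0\|\le CL^K$. The boundary term in (5) is $-\langle\beta\psi'|_0,D\beta\psi'|_0\rangle=\mathcal O$. Since $B\ge\lambda$,
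$$\langle\psi',(H-\lambda)\psi'\rangle\ge-C\varepsilon^NL^K .$$
By (13), the left side equals
$$\lambda'-\lambda-\langle f,(MZ+ZM-ZMZ)f\rangle+\mathcal O .$$
Moreover $MZ+ZM-ZMZ=M-YMY=XMX+\mathcal E$. Therefore
$$\lambda-\lambda'\le-\langle\psi,U(XMX+\mathcal E)U^*\psi\rangle+C\varepsilon^NL^K .$$

Sum this over orthonormal eigenfunctions with $\lambda'<\lambda-\varepsilon^N$. By Lemma 5 there are $O(\varepsilon^{-4-N/2})$ of them, and the remaining eigenvalues below $\lambda$ contribute $O(\varepsilon^{N/2-4})$. Using (4), we obtain
$$\operatorname{Tr}(H-\lambda)_-\le\|UP\|^2\operatorname{Tr}(XMX)_-+\|U\|^2\|\mathcal E\|_1+CL^K\varepsilon^{N/2-4}.$$
Since $\|UP\|^2\le1+\mathcal O$ and $\operatorname{Tr}(XMX)_-\le CL^K/\varepsilon$, the proposition follows. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Use the pair of Lemma 7 and $N=10$. Put $n=\beta^2\mu-\lambda+\varepsilon m_1$. Let $\rho$ be a small positive power of $\varepsilon$, with $\varepsilon\le\rho^6$, and take $L=\rho^{-1/2}$. Write $\mathcal R$ for any error $O(\varepsilon\rho^{-K})$, measured in trace norm for operators. Here $K$ does not depend on the power chosen.

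By (9), $\|\mathcal E\|_1=\mathcal R$. So $\operatorname{Tr}(H-\lambda)_-=\operatorname{Tr}(XMX)_-+\mathcal R$.

### Localization

Define $R>0$ by $e^{-R^2/4}=\rho$. Choose a partition $\sum_{i=1}^4\eta_i^2=1$ with $\eta_i^{(k)}=O(\rho^{-k})$ and with supports in
$$(-\infty,\xi_0-\rho],\qquad[\xi_0-2\rho,\xi_0+2\rho],\qquad[\xi_0+\rho,R+1],\qquad[R,\infty).$$
Take $\eta_2$ to be a fixed function of $(\xi-\xi_0)/\rho$, and $\eta_4$ a fixed function of $\xi-R$. Put $\chi_i=\chi\eta_i$.

For $T=XMX$ and $T_i=\eta_i(D)T\eta_i(D)$, subadditivity and (4) give
$$\operatorname{Tr}\Big(\sum_iT_i\Big)_-\le\sum_i\operatorname{Tr}(T_i)_-\le\operatorname{Tr}T_- .$$
By (9) and §2.3, $T=\sum T_i+\mathcal R$ and $T_i=\operatorname{Op}(\chi_i^2n)+\mathcal R$. We will show that for each $i$
$$\operatorname{Tr}\operatorname{Op}(\chi_i^2n)_-=\frac1{2\pi\varepsilon}\iint\chi_i^2\,n_-\,d\sigma\,d\xi+O(L\rho)+\mathcal R. \tag{16}$$

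### The monotone regions, $i=1,3$

By (8), $\pm\partial_\xi n\ge c\rho^5$ within distance $\rho/2$ of the interval $[-2,\xi_0-\rho]$, respectively $[\xi_0+\rho,R+1]$. Modify $n$ off this interval by interpolating $\partial_\xi n$ with $\pm1$. The modified symbol has a unique zero $\xi=\zeta(\sigma)$, and
$$a:=\chi_i^2n=\pm e^2\,(\xi-\zeta(\sigma))$$
with $e$ smooth, real and compactly supported. Each derivative of $e$ and $\zeta$ is bounded by a fixed power of $1/\rho$.

Choose a periodic $\phi$ with $\phi'=\zeta-\operatorname{av}\zeta$. For $0\le y\le1$ put $a_y(\sigma,\xi)=a(\sigma,\xi+y\phi')$. The Moyal expansion gives
$$\tfrac i\varepsilon[\phi,\operatorname{Op}(a_y)]=-\operatorname{Op}(\phi'\partial_\xi a_y)+\mathcal R .$$
Hence the $y$-derivative of $e^{iy\phi/\varepsilon}\operatorname{Op}(a_y)e^{-iy\phi/\varepsilon}$ is $\mathcal R$. Replacing $a$ by $a_1$ preserves the phase-space integral, so we may assume that $\zeta$ is constant.

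Then $a=e^2q(\xi)$, with $q$ smooth, compactly supported, and equal to $\pm(\xi-\zeta)$ near the support of $e$. Thus $\operatorname{Op}(a)=\operatorname{Op}(e)q(D)\operatorname{Op}(e)+\mathcal R$. By (4),
$$\operatorname{Tr}\operatorname{Op}(a)_-\le\operatorname{Tr}\big(q(D)_-\operatorname{Op}(e)^2\big)+\mathcal R=\sum_kq(\xi^k)_-\operatorname{av}(e^2)(\xi^k)+\mathcal R .$$
The diagonal entries of $\operatorname{Op}(a)$ give the same sum as a lower bound. Now (10) proves (16).

### The flat regions, $i=2,4$

For $i=2$, use the variable $(\xi-\xi_0)/\rho$. This replaces $\varepsilon$ by $\varepsilon/\rho$ in the quantization, changes $\Phi$, and preserves the main term of (16). We keep the same notation.

In both cases, on the support of $\chi_i$,
$$n=V(\sigma)+\rho^2r(\sigma,\xi),$$
where $V$, $r$ and $\chi_i$ are uniformly bounded with all their derivatives. For $i=2$ this is Taylor's formula, and for $i=4$ it follows from (6) and (3). Cutting off $r$, we may assume that this representation holds everywhere.

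We use the Berezin–Lieb argument with squeezed coherent states. Let $g(\xi)=(\rho/\pi\varepsilon)^{1/4}e^{-\rho\xi^2/2\varepsilon}$, and put
$$\mathbf c_{\sigma,\xi}=(\varepsilon\omega)^{1/2}\sum_kg(\xi^k-\xi)e^{-ik\omega\sigma}\mathbf e_k,\qquad\mathcal T(f)=\frac1{2\pi\varepsilon}\iint f\,|\mathbf c_{\sigma,\xi}\rangle\langle\mathbf c_{\sigma,\xi}|\,d\sigma\,d\xi .$$
Let $\mathsf G$ be the normalized Gaussian with variance $\varepsilon\rho/2$ in $\sigma$ and $\varepsilon/(2\rho)$ in $\xi$. The identity $g(x+y/2)g(x-y/2)=g(x)^2e^{-\rho y^2/4\varepsilon}$ shows that $\mathcal T(f)=\operatorname{Op}(f*\mathsf G)$. In particular $\mathcal T(1)=1$.

The same identity and (10) show, for $a=\chi_i^2$ and $a=\chi_i^2n$, that
$$\langle\mathbf c,\operatorname{Op}(a)\mathbf c\rangle=a*\mathsf G+O_{L^1}(L\varepsilon\rho).$$
Taylor's formula and the form of $n$ give
$$\|\mathcal T(n)-\operatorname{Op}(n)\|=O(\varepsilon\rho),\qquad(\chi_i^2n)*\mathsf G=n\,(\chi_i^2*\mathsf G)+O_{L^1}(L\varepsilon\rho).$$

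For an upper bound, use $\chi_i(D)\mathcal T(n)\chi_i(D)\ge-\chi_i(D)\mathcal T(n_-)\chi_i(D)$ and $\operatorname{rank}\chi_i(D)=O(L/\varepsilon)$. For a lower bound, use the trial density matrix $0\le\mathcal T(1_{\{n<0\}})\le1$. By the preceding estimates, the two bounds give
$$\operatorname{Tr}\operatorname{Op}(\chi_i^2n)_-=\frac1{2\pi\varepsilon}\iint n_-\,(\chi_i^2*\mathsf G)+O(L\rho)+\mathcal R .$$
The function $\chi_i^2*\mathsf G-\chi_i^2$ depends only on $\xi$, has integral zero, and has $L^1$ norm $O(L\varepsilon/\rho)$. Since $n_-=V(\sigma)_-+O(\rho^2)$, (16) follows.

### End of the proof of Theorem 1

Choose $\rho=\varepsilon^{1/(K+6)}$. Summing (16) gives
$$\operatorname{Tr}(H-\lambda)_-=\frac1{2\pi\varepsilon}\iint\chi^2n_-\,d\sigma\,d\xi+O(\rho^{1/2}).$$

It remains to remove $\chi$. On $[-2,-1]$ we have $n>0$ for small $\varepsilon$. For $\xi\ge0$ we have $m_1=\xi\,\partial_\nu B/\beta+O(e^{-\xi^2/2})$. Apply Taylor's formula to $B-b\ge0$ at distance $2\varepsilon\xi/\beta$ from the boundary. This gives
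$$n\ge\tfrac12(B-b)-Ce^{-\xi^2/2}-C\varepsilon^2\xi^2\qquad(0\le\xi\le2L). \tag{17}$$
Hence the range $\xi\ge|\log h|$ contributes $O(\varepsilon L^3)=O(\rho^{1/2})$. Multiply by $h$ and use $|d\sigma|=B^{1/2}ds$. ∎

### Proof of Corollary 2

Take $\lambda=b$ and $n_0=B\mu-b$. By Theorem 1,
$$E(h,b)=c_0h^{1/2}+\frac h{2\pi}\int_{\partial\Omega}J_\varepsilon B^{1/2}ds+o(h),\qquad J_\varepsilon(s)=\int_{-1}^{|\log h|}\frac{[n_0+\varepsilon m_1]_--[n_0]_-}\varepsilon\,d\xi .$$
The integrand is bounded by $|m_1|\le C|\xi\,\partial_\nu B|+Ce^{-\xi^2/2}$. The bound (17) also holds for $n_0$. So the range $\xi^2\ge C'+2|\log(B-b+\varepsilon^2)|$ contributes $O(\varepsilon|\log h|^3)$ when $C'$ is large. Therefore
$$|J_\varepsilon|\le C+C|\partial_\nu B|\,|\log(B-b+\varepsilon^2)|. \tag{18}$$
At points where $B>b$ or $\partial_\nu B=0$, the same estimates and dominated convergence give $J_\varepsilon\to-\int_{\{n_0<0\}}m_1\,d\xi$.

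At the remaining points, $B=b$ and $\partial_\nu B>0$. Fix $0<\eta<1$, and split $\xi\ge1$ into three ranges, using (6).

- If $\xi^2\le(1-\eta)|\log\varepsilon|$, both $n_0$ and $n_0+\varepsilon m_1$ are negative for small $\varepsilon$. The integrand is then $-m_1$.
- The range $\xi^2\ge(1+\eta)|\log\varepsilon|$ contributes $o(1)$, because $m_1\ge0$ and $n_0\ge-C\xi^Ce^{-\xi^2}$ there.
- The intermediate range contributes $O(\eta|\log\varepsilon|)$.

Thus $J_\varepsilon/|\log\varepsilon|\to-\partial_\nu B/(2\sqrt b)$. Both assertions follow from (18) by dominated convergence, since $|\log\varepsilon|=\frac12|\log h|$. ∎

## 6. Proof of Theorem 3

Replacing $(h,A)$ by $(h/b,A/b)$ divides $P_h$ by $b^2$ and preserves the fluxes. So assume $b=1$. Then $\beta=1$, $\ell=|\Gamma|$, and $p$ depends only on $\kappa$.

*Step 1: a factorization.* In the collar,
$$H-1=(\Pi_\tau+i\Pi_\nu)^*(\Pi_\tau+i\Pi_\nu)$$
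as differential expressions. The formal symbol $a$ of $\Pi_\tau+i\Pi_\nu$ has leading term $\partial_t+t-\xi$. We solve $a\#v=0$ order by order, starting from $v_0$. Each step is the integration of a polynomial, and each $v_j$ is $v_0$ times a polynomial in $(t,\xi)$.

Then $(p-1)\#v=0$. At $t=0$, the equation $a\#v=0$ reads $\partial_tv|_0=\xi\#v|_0$. For any admissible pair, (12) therefore gives
$$(v^*\#u)\#(1-m)=(v|_0)^*\#\xi\#u|_0 . \tag{19}$$
The coefficients on the right lie in $e^{-\xi^2}S$, and $|\langle v_0,u_0\rangle|\ge c$. By induction,
$$1-m\in e^{-\xi^2}S[[\varepsilon]]. \tag{20}$$

Fix $\xi_1=\xi_0/4$. On $\xi\ge\xi_1/4$ we can solve
$$1-m=r\#r,\qquad r\in e^{-\xi^2/2}S[[\varepsilon]]\ \text{real}. \tag{21}$$
Indeed, take $r_0=\sqrt{1-\mu}$. At each later step, an element of $e^{-\xi^2}S$ is divided by $2r_0$, and $1/r_0\in e^{\xi^2/2}S$ by (6).

*Step 2: averaging.* This is the usual normal form behind the Bohr–Sommerfeld rules; compare [FLRV]. Start from the pair of Lemma 7. For real $\theta_j\in S$ vanishing for large $\xi$, let $e=\exp_\#(i\varepsilon^j\theta_j)$. This is the value at $y=1$ of the order-by-order solution of $\partial_ye=i\varepsilon^j\theta_j\#e$ with $e|_{y=0}=1$.

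The pair $(u\#e,\ e^*\#m\#e)$ is admissible, and
$$e^*\#m\#e=m+\varepsilon^{j+1}\mu'\partial_\sigma\theta_j+O(\varepsilon^{j+2}).$$
Let $\zeta(\xi)$ equal 1 for $\xi\le2\xi_1$ and 0 for $\xi\ge3\xi_1$. For $j=0,1,\dots$ in turn, choose
$$\theta_j=-\frac{\zeta}{\mu'}\int_0^\sigma(m_{j+1}-\operatorname{av}m_{j+1})\,d\sigma',$$
where $m$ is the current symbol. We obtain an admissible pair whose $m$ is independent of $\sigma$ for $\xi\le2\xi_1$. Since $\alpha_1(0)=0$, we have $\theta_0(\sigma,0)=0$.

For this pair put $F(\xi)=1-\operatorname{av}m=\sum\varepsilon^jF_j(\xi)$. Then $F_0=1-\mu$ and $F_1=-\alpha_1\operatorname{av}\kappa$.

We also need $\int_0^\infty F_2$. The operator $p_1$ is $\kappa$ times a universal operator, and $p_2$ is a universal linear combination of $\kappa^2$ and $\kappa'$. Hence the symbol $m_2$ of Lemma 7 has the form $\kappa^2q_1(\xi)+\kappa'q_2(\xi)$ with universal $q_1,q_2$. The conjugations change its mean by
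$$-\operatorname{av}\{\theta_0,g\}=-\partial_\xi\operatorname{av}(\theta_0\,\partial_\sigma g),\qquad g=\kappa\alpha_1+\tfrac12\mu'\partial_\sigma\theta_0 .$$
This integrates to zero over $(0,\infty)$, because $\theta_0$ vanishes at $\xi=0$ and for large $\xi$. Consequently
$$\frac\ell{2\pi}\int_0^\infty F_2\,d\xi=C_2\int_\Gamma\kappa^2ds,\qquad C_2=-\frac1{2\pi}\int_0^\infty q_1\,d\xi. \tag{22}$$

*Step 3: $F_j(0)=0$ for all $j$.* Near $\xi=0$, the symbols $u|_0$ and $v^*\#u$ are $\#$-invertible, and $1-m=F$. So (19) gives
$$F\#(u|_0)^{-1}=c\#\xi$$
for some formal symbol $c$.

Formal symbols defined near $\xi=0$ act on $C^\infty(\mathbb T)[[\varepsilon]]$: expand in Taylor series at $\xi=0$ and Weyl-quantize with $\xi\mapsto-i\varepsilon\partial_\sigma$. This action respects $\#$, because the calculus is exact for polynomials in $\xi$.

Apply the last identity to the constant function 1. We get $F(-i\varepsilon\partial_\sigma)f=0$ for a series $f=\varphi_0(0)^{-1}+O(\varepsilon)$. Here we used $\theta_0(\sigma,0)=0$. Averaging over $\sigma$ gives $F(0)\operatorname{av}f=0$. Since $\operatorname{av}f$ is invertible, $F(0)=0$.

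*Step 4: the trace is a lattice sum.* Apply Proposition 9 to this pair, with $\lambda=1$, $N$ arbitrary, and $\delta$ so small that $L^K\le\varepsilon^{-1}$.

Consider the off-diagonal entries $M_{jk}$. They vanish when the midpoint $\frac12(\xi^j+\xi^k)$ is at most $2\xi_1$. By (20), those with midpoint at least $L/2$ have total absolute sum $O(\varepsilon^\infty)$. The same holds for those with $|\xi^j-\xi^k|\ge\xi_1$. Every other off-diagonal entry has $\xi^j,\xi^k\in(\xi_1,L)$.

Two consequences follow. First, $\|\mathcal E\|_1=O(\varepsilon^\infty)$ by (9). Second, up to $O(\varepsilon^\infty)$ in trace norm, $XMX$ is the direct sum of a diagonal block on $\{D\le\xi_1\}$ and a block on $\{D>\xi_1\}$. Its diagonal entries are $-\chi^2F^{[N]}(\xi^k)$.

For small $\varepsilon$, $F^{[N]}$ is strictly increasing on $[-2,\xi_1]$, and it vanishes at 0 by Step 3. So the negative entries of the first block are exactly those with $\xi^k>0$. By (21), the second block is nonpositive up to $O(\varepsilon^N)$ in norm. The trace of its negative part therefore equals minus its trace, up to $O(L\varepsilon^{N-1})$. Using (20) to remove $\chi$, we conclude that
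$$\operatorname{Tr}(H-1)_-=\sum_\Gamma\sum_{k\ge0}F_\Gamma^{[N]}\Big(\frac{2\pi\varepsilon}{|\Gamma|}\big(k+\{\Phi_\Gamma\}\big)\Big)+O(\varepsilon^{N/2-5}). \tag{23}$$

*Step 5: Euler–Maclaurin.* Let $\mathsf B_n$ be the Bernoulli polynomials. If $f$ decreases rapidly with all its derivatives, then as $y\downarrow0$, uniformly for $\theta\in[0,1)$,
$$\sum_{k\ge0}f(y(k+\theta))\sim\frac1y\int_0^\infty f-\sum_{n\ge0}\frac{\mathsf B_{n+1}(\theta)}{(n+1)!}f^{(n)}(0)\,y^n .$$
Apply this to each $F_j$ in (23), with $y=\varepsilon\omega$. The terms with $n=0$ vanish by Step 3. Since $N$ is arbitrary, we obtain the stated expansion, with
$$Q_{\Gamma,j}(\theta)=\frac1\omega\int_0^\infty F_{j+1}\,d\xi-\sum_{n=1}^j\frac{\mathsf B_{n+1}(\theta)}{(n+1)!}\,\omega^nF_{j-n}^{(n)}(0).$$
The formula for $Q_{\Gamma,1}$ follows from (22) and $F_0'(0)=2/\sqrt\pi$. ∎

## 7. Proof of Theorem 4

The lower bound (2) was proved in [FFGKS] using an Atiyah–Patodi–Singer boundary problem. We show that the index of such a problem also gives an upper bound.

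*Step 1: normalization.* The quadratic form of $h^{-2}(P_h-hB)$ is conformally invariant when $A$ is pulled back as a 1-form. The fluxes and the positivity of $B$ are preserved. By Koebe's theorem and boundary regularity of conformal maps, we may assume that $\Omega$ is the unit disc with $d$ discs removed, of centres $z_j$ and radii $r_j$.

Near $\Gamma_j$ use coordinates $\theta\in\mathbb R/2\pi\mathbb Z$ and $0\le y\le2y_0$, where $y_0$ is small. They are given by $z=e^{i(\theta+iy)}$ for $j=0$ and by $z=z_j+r_je^{-i(\theta+iy)}$ for $j\ge1$. Boundary pairings use the measure $d\theta$.

Solve $\Delta\phi=B$ with $\phi|_{\partial\Omega}=0$. Then $\phi<0$ in $\Omega$, and Hopf's lemma gives $\varrho_j(\theta):=-\partial_y\phi(\theta,0)>0$. After a gauge transformation,
$$A/h=\nabla^\perp\Psi,\qquad\Psi=\phi/h+\psi,\qquad\psi=\sum_{j\ge1}a_j\log|z-z_j|,\quad0\le a_j<1,$$
where $\nabla^\perp=(-\partial_2,\partial_1)$. This changes the fluxes by integers with sum zero, so it does not affect the claim. The function $\psi$ is bounded in $C^\infty(\overline\Omega)$ uniformly in $h$.

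We now write $\mathsf a=-2ie^{-\Psi}\bar\partial e^\Psi$, which is $\varepsilon^{-1}$ times the earlier $\mathsf a$. Choose $\delta_j\in\{0,h^N\}$ with $\operatorname{dist}(\Phi_{\Gamma_j}+\delta_j,\mathbb Z)\ge h^N/2$. Put
$$\mathcal D=\bigoplus_j\big(-i\partial_\theta+\partial_y\Psi|_{\Gamma_j}-\delta_j\big).$$
The $j$-th summand has eigenvalues $k-\Phi_{\Gamma_j}-\delta_j$ and eigenfunctions $e^{ik\theta+i\vartheta_j(\theta)}$, $k\in\mathbb Z$, with $\vartheta_j$ smooth, real and periodic. In particular, $\mathcal D^{-1}:H^{-1/2}\to H^{1/2}$ is bounded by a power of $1/h$. By (5), our form is at least
$$\mathfrak q(u)=\|\mathsf au\|^2+\langle f,\mathcal Df\rangle,\qquad f=u|_{\partial\Omega}.$$

*Step 2: the key inequality.* Let $w\in L^2(\Omega)$ satisfy $\mathsf a^*w=0$ as a distribution. Then $w=e^\Psi\overline G$ with $G$ holomorphic. In the $j$-th collar put $G_j=-\overline{G\,\partial_\theta z}$. It has an expansion
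$$G_j(\theta,y)=\sum_kc_{jk}e^{ik\theta+ky},$$
and its boundary value $G_j|_0$ lies in $H^{-1/2}$. Stokes' formula gives
$$\langle w,\mathsf au\rangle=\langle g,u|_{\partial\Omega}\rangle\quad(u\in H^1),\qquad g=(e^\psi G_j|_0)_j .$$
We claim that, for small $h$ and all such $w$,
$$\|w\|^2\le-\langle g,\mathcal D^{-1}g\rangle. \tag{24}$$

Put $\mathsf n^2=\sum_{j,k}\langle hk\rangle^{-1}|c_{jk}|^2$. By Cauchy's formula, $G=O(\mathsf n)$ on compact subsets of $\Omega$. Hence the region outside the collars $\{y<y_0\}$ contributes $O(e^{-c/h})\mathsf n^2$ to $\|w\|^2$. For the same reason, $|c_{jk}|\le Ce^{-2ky_0}\mathsf n$ for $k\ge0$.

Let $\xi_*=\frac18\min_{j,\theta}\varrho_j$. Deleting the modes with $hk>\xi_*$ changes the collar integrals, $\langle g,\mathcal D^{-1}g\rangle$ and $\mathsf n^2$ by $O(h^\infty)\mathsf n^2$. We delete them.

Let $\operatorname{Op}_h$ be the quantization of §2.3 with $\ell=2\pi$, $\Phi=0$, and $h$ in place of $\varepsilon$. The symbols below are cut off smoothly between $\xi=2\xi_*$ and $\xi=3\xi_*$. This does not affect their matrix entries on the remaining modes.

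For $y_0$ and $h$ small, $\Psi(\theta,y)\le\psi(\theta,0)-3\varrho_jy/(4h)$ on $0\le y\le y_0$. So the $j$-th collar integral $\iint e^{2\Psi}|G_j|^2\,d\theta\,dy$ is at most
$$\int_0^\infty\!\!\int e^{2\psi(\theta,0)-3\varrho_jy/(2h)}|G_j|^2\,d\theta\,dy=h\Big\langle G_j|_0,\operatorname{Op}_h\Big(\frac{e^{2\psi}}{\frac32\varrho_j-2\xi}\Big)G_j|_0\Big\rangle .$$
This equality is exact, by the midpoint formula for the matrix entries.

On the other hand, $-h\mathcal D$ has symbol $\varrho_j-\xi+O(h)$, which is elliptic of order one for $\xi\le4\xi_*$. Construct the usual microlocal parametrix there, with remainder $O(h^\infty)$. The polynomial bound on $\mathcal D^{-1}$ then gives
$$-\langle g,\mathcal D^{-1}g\rangle=h\sum_j\Big\langle G_j|_0,\operatorname{Op}_h\Big(\frac{e^{2\psi}}{\varrho_j-\xi}\Big)G_j|_0\Big\rangle+O(h^2)\mathsf n^2 .$$
For $\xi\le3\xi_*$,
$$\frac1{\varrho_j-\xi}-\frac1{\frac32\varrho_j-2\xi}=\frac{\frac12\varrho_j-\xi}{(\varrho_j-\xi)(\frac32\varrho_j-2\xi)}\ge\frac c{\langle\xi\rangle}.$$
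Gårding's inequality for positive elliptic symbols yields
$$-\langle g,\mathcal D^{-1}g\rangle-\|w\|^2\ge(c'h-Ch^2)\mathsf n^2 .$$
This proves (24).

*Step 3: the index.* Let $Q=1_{(0,\infty)}(\mathcal D)$ and $n_j=\lceil\Phi_{\Gamma_j}+\delta_j\rceil$. Consider
$$\mathcal A:H^1(\Omega)\to L^2(\Omega)\oplus QH^{1/2}(\partial\Omega),\qquad\mathcal Au=(\mathsf au,\ Q\,u|_{\partial\Omega}).$$
We show that $\mathcal A$ is Fredholm of index $\sum_jn_j-d$.

Conjugate by $e^{i\vartheta}$, where $\vartheta$ is a smooth real extension of the $\vartheta_j$. Then drop the zeroth-order terms of $\mathsf a$, which are compact. Since $\bar\partial:H^1\to L^2$ is onto, it remains to consider the map that sends a holomorphic $H^1$ function to its Fourier modes $k\ge n_j$ on each $\Gamma_j$.

Such a function is uniquely the sum of a series in $z^k$, $k\ge0$, and of series in $(z-z_j)^{-k}$, $k\ge1$. So for $n_0=0$ and $n_1=\dots=n_d=1$, the map is an isomorphism plus a compact operator. Raising any $n_j$ by one raises the index by one. This proves the index formula.

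Moreover, $\mathcal A$ is onto. Suppose that $w\in L^2$ and $g'\in QH^{-1/2}$ satisfy $\langle w,\mathsf av\rangle=\langle g',v|_{\partial\Omega}\rangle$ for all $v\in H^1$. Then $\mathsf a^*w=0$ and $g=g'$. Since $\mathcal D^{-1}>0$ on the range of $Q$, (24) forces $w=0$ and $g'=0$. Hence
$$\dim\ker\mathcal A=\sum_jn_j-d .$$

*Step 4: conclusion.* Let $u\in H^1$, with trace $f$, satisfy $\langle\mathcal Df,v|_{\partial\Omega}\rangle=0$ for all $v\in\ker\mathcal A$. These are at most $\dim\ker\mathcal A$ linear conditions. By the closed range theorem, there are $w\in L^2$ and $g'\in QH^{-1/2}$ with
$$-\langle\mathcal Df,v|_{\partial\Omega}\rangle=\langle w,\mathsf av\rangle-\langle g',v|_{\partial\Omega}\rangle\qquad(v\in H^1).$$
Thus $\mathsf a^*w=0$, and its boundary datum is $g=g'-\mathcal Df$. Using $\|\mathsf au\|^2\ge2\operatorname{Re}\langle w,\mathsf au\rangle-\|w\|^2$ and (24), we get
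$$\mathfrak q(u)\ge2\operatorname{Re}\langle g,f\rangle+\langle f,\mathcal Df\rangle-\|w\|^2=\langle g',\mathcal D^{-1}g'\rangle-\langle g,\mathcal D^{-1}g\rangle-\|w\|^2\ge0 .$$
The min–max principle gives $\mathcal N(h)\le\sum_jn_j-d$. Since $\delta_j\le h^N$, the theorem follows. ∎
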